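# The Capacity of the Discrete Primitive Relay Channel at High Link Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source $X$ is heard by a destination $Y$ and a relay $Z$ over a discrete memoryless channel, and the relay has a lossless link of rate $R_0$ to the destination. The solutions of Cover's problem identify the link rate $R^*$ at which the capacity saturates, but just below $R^*$ only bounds have been known. We determine the capacity there. For almost every channel with at least as many destination outputs as inputs, there is $R_1<R^*$ such that compress-forward achieves the capacity for all $R_0>R_1$. On the interval $(R_1,R^*)$ the capacity is strictly below the cut-set bound. The two outputs may be correlated, conditionally independent, or conditionally i.i.d. as in Cover's formulation. The converse uses an auxiliary receiver that observes $Z$ with rare errors whose rates depend on the input. For binary symmetric links the capacity is given in closed form.

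## I. Introduction

The relay channel of van der Meulen [1] is the simplest model in which one node helps another. Cover and El Gamal [2] gave the cut-set bound and the decode-forward and compress-forward schemes. The capacity is unknown even for the primitive form posed by Cover [3], [4]. There the source reaches the destination and the relay through a channel $W(y,z|x)$, and the relay reaches the destination through a lossless link of rate $R_0$. We write $C(R_0)$ for the capacity. The cut-set bound is
$$C(R_0)\le \max_{p(x)}\min\{I(X;Y)+R_0,\ I(X;Y,Z)\}.\tag{1}$$

Most known capacity results, such as those in [2], [5], are cases where this bound is attained. A notable exception is the modulo-sum channel [6], in which the relay observes only noise.

When $Y$ and $Z$ are conditionally independent observations of $X$, Zhang [7] showed that (1) can be loose. Xue [8] obtained a computable gap from the blowing-up lemma and channel simulation, and sharper bounds followed [9], [10]. Cover had asked for the smallest $R_0$ with $C(R_0)=C(\infty)$. This was answered for Gaussian channels in [11] and for binary symmetric channels in [12]. For discrete channels it was answered by Liu [13] and, under a rank condition, by El Gamal, Gohari and Nair [14].

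These works locate the point at which the curve $C(R_0)$ becomes flat. To our knowledge, the capacity of a discrete channel with conditionally independent outputs has not been determined at any link rate where (1) is loose. (A general formula proposed in [15] was refuted in [16].)

This paper determines the capacity on a whole interval of such rates. For every channel that satisfies a positivity condition and two nondegeneracy conditions, we prove that
$$C(R_0)=\max\{I(X;Y,V):\ V-Z-(X,Y),\ I(Z;V|Y)\le R_0\}$$
for all $R_0$ above a threshold that is strictly smaller than the saturation rate. The conditions hold for almost every channel with at least as many destination outputs as inputs. They also hold for every pair of binary symmetric links with crossover probabilities in $(0,\frac12)$.

The difficulty is that the relay knows the code book. The relay's message is a function of $Z^n$, but the auxiliary variable produced by single-letterization need not satisfy the Markov chain $V-Z-X$. Relaxing this chain, as in [14], increases the bound at first order. We remove this loss by two observations.

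- First, we compare $Y$ with an auxiliary receiver $K$ that sees $Z$ with rare errors. The error rates can be made to depend on the input in such a way that every wrong guess of $Z_i$ by the destination has a positive cost, whatever $X_i$ is. The destination's guess can then be replaced by a better informed one, for which the Markov chain holds exactly.
- Second, the price of this replacement is an increment of a monotone function that measures dependence among the letters of the code word. On average this increment is small compared with a divergence that the usual converse discards.

Telescoping against an auxiliary receiver is the method of Gohari and Nair [17], also used in [14]. Measuring divergences from an optimal output law follows [13]. The averaging in the second observation is in the spirit of area theorems [18] and of the pinning argument of [19].

Section II gives the definitions. Section III describes the optimal test channels. Section IV constructs the auxiliary receiver and gives an upper bound, whose terms are estimated in Section V. Section VI proves the capacity theorem and treats the binary symmetric channel. Section VII concludes.

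## II. Definitions, Notations and a Well-Known Lower Bound

The alphabets $\Omega_X,\Omega_Y,\Omega_Z$ are finite, each with at least two letters. Logarithms are natural. A code of rate $R$ sends one of $\lceil e^{nR}\rceil$ equally likely messages as a word $X^n$. The relay maps $Z^n$ to one of at most $e^{nR_0}$ indices, and the destination decodes from this index and $Y^n$. The capacity $C(R_0)$ is the supremum of the rates at which the error probability can be made to vanish.

We use the following notations.

- $X_{\sim i}$ is $X^n$ without its $i$-th letter.
- $\|\cdot\|$ is the $\ell_1$ norm, and $\langle\cdot,\cdot\rangle$ is the inner product.
- $\mathrm{kl}(a,b)=a\log(a/b)-a+b$, which is nonnegative.
- A conditional divergence is averaged under its first argument.
- $W(z|x)$ and $W(y|x,z)$ denote marginals and conditionals of $W$.

**Definition 1.** The channel $W$ is *regular* if the following hold.

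- **(C1)** $W(y,z|x)>0$ for all $x,y,z$.
- **(C2)** For every $z$, the matrix $[W(y,z|x)]_{x,y}$ has rank $|\Omega_X|$.
- **(C3)** Let $P_0$ be the input law maximizing $I(X;Y,Z)$, which is unique by (C2), and denote the induced joint law also by $P_0$. For all $z\ne v$ in $\Omega_Z$, the posteriors $P_0(\cdot|y,z)$ and $P_0(\cdot|y,v)$ of $X$ differ for some $y$.

We put $C_\infty=I(X;Y,Z)$ and $R^*=H(Z|Y)$, both under $P_0$. The law $P_0$ need not have full support.

**Remark 1.** The law $P_0$ charges at least two letters. So (C3) holds if, for all $x\ne x'$ and $z\ne v$, some $y$ has
$$W(y,z|x)W(y,v|x')\ne W(y,v|x)W(y,z|x').$$
When $|\Omega_X|\le|\Omega_Y|$, this condition and (C2) fail only on proper algebraic subsets. Hence almost every channel is then regular. This is true among all channels, among channels $W_1(y|x)W_2(z|x)$, and among Cover's channels $W_1(y|x)W_1(z|x)$.

**Theorem 1** (Compress-forward [2], [4]). *For every input law and every test channel $T(v|z)$ with $I(Z;V|Y)\le R_0$, we have $C(R_0)\ge I(X;Y,V)$.*

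We write $R_{\rm CF}(R_0)$ for the supremum of these lower bounds. From now on $W$ is regular.

## III. Stationary Test Channels

For $\mu\ge0$, an input law $P$ and a test channel $T$, define
$$\begin{aligned}F_\mu(P,T)&=(1+\mu)I(X;Y,V)-\mu I(Z;V|Y)\\&=\mu I(X;Y)+I(X;Y,V)-\mu I(Z;V|X,Y).\end{aligned}\tag{2}$$
Let $Q$ denote the joint law $P(x)W(y,z|x)T(v|z)$.

Let $\mathcal T$ be the set of test channels from $\Omega_Z$ to $\Omega_Z$ with $T(v|z)\le\delta$ for $v\ne z$, where $\delta>0$ is small. Every $T\in\mathcal T$ is invertible. By (C2) and the second form in (2), $F_\mu(\cdot,T)$ is strictly concave. Its maximizer $P_{\mu,T}$ is therefore continuous in $(\mu,T)$. With $P=P_{\mu,T}$, put
$$g(z,v)=E_Q\left[(1+\mu)\log\frac{Q(V=z|X,Y)}{Q(V=v|X,Y)}-\log\frac{Q(V=z|Y)}{Q(V=v|Y)}\,\middle|\,Z=z\right].$$
When $\mu=0$ and $T$ is the identity, this equals
$$g_0(z,v)=E_{P_0}\left[\log\frac{P_0(X|Y,z)}{P_0(X|Y,v)}\,\middle|\,Z=z\right],$$
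which is positive for $v\neq z$ by (C3). We take $\delta$ and $\bar\mu>0$ so small that $g(z,v)\ge c_1>0$ for $v\ne z$ on $[0,\bar\mu]\times\mathcal T$, and that $e^{-c_1/\bar\mu}\le\delta$. Define
$$\hat T(v|z)=\frac{e^{-g(z,v)/\mu}}{\sum_{v'}e^{-g(z,v')/\mu}},$$
and let $\hat T$ be the identity when $\mu=0$. Then $(\mu,T)\mapsto\hat T$ is a continuous map from $[0,\bar\mu]\times\mathcal T$ to $\mathcal T$. It is the information bottleneck update [20], with side information.

**Definition 2.** The pair $(P,T)$ is *stationary* for $\mu$ if $T\in\mathcal T$, $P=P_{\mu,T}$ and $T=\hat T$.

**Lemma 1.** *Stationary pairs exist for every $\mu\in(0,\bar\mu]$. At such a pair, the derivative of $F_\mu(P,\cdot)$ along the set of test channels vanishes, and $0<T(v|z)\le e^{-c_1/\mu}$ for $v\ne z$. As $\mu\to0$, uniformly over stationary pairs, $P\to P_0$ and $\mu\log T(v|z)\to-g_0(z,v)$.*

*Proof.* Existence follows from Brouwer's theorem. We have
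$$F_\mu=(1+\mu)I(X;Y)+H(V|Y)-(1+\mu)H(V|X,Y)+\mu H(V|Z).$$
So moving mass from $T(z|z)$ to $T(v|z)$ changes $F_\mu$ at the rate
$$-Q(Z=z)\left[g(z,v)+\mu\log\frac{T(v|z)}{T(z|z)}\right],$$
which is zero when $T=\hat T$. The other claims follow from the formula for $\hat T$ and continuity. ∎

Because the off-diagonal entries of $T$ are exponentially small, even a term $\mu\cdot\mathrm{kl}$ dominates any fixed quadratic.

**Lemma 2.** *Given $c,B>0$, let $a_0=c/(4B)$. For all sufficiently small $\mu$, all $0\le a\le a_0$ and all $0<b\le e^{-c/\mu}$,*
$$\mu\,\mathrm{kl}(a,b)\ge B(a-b)^2.$$

*Proof.* If $a\le e^{-c/(2\mu)}$, use $\mathrm{kl}(a,b)\ge(a-b)^2/(2\max\{a,b\})$. Otherwise $a>b$ and $\mu\,\mathrm{kl}(a,b)\ge a(c/2-\mu)\ge ac/4\ge Ba^2$. ∎

## IV. An Auxiliary Receiver with Input-Dependent Errors

The construction has four positive parameters. Together with $\mu$, they are fixed in the order
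$$\zeta,\quad t,\quad \tau,\quad r,\quad \mu,$$
each sufficiently small in terms of $W$ and the preceding ones. Constants in $O(\cdot)$ depend only on $W$. Constants in $O_\zeta(\cdot)$ may also depend on $\zeta$.

For $z\ne v$ in $\Omega_Z$, define the error weights
$$\xi(x,v,z)=\exp\sum_yW(y|x,z)\log\frac{W(y|x,v)\,P_0(y|z)}{W(y|x,z)\,P_0(y|v)}.\tag{3}$$
Here $W(y|x,v)$ and $P_0(y|v)$ are conditioned on $Z=v$.

We realize one channel use as follows.

1. **Softened input.** Let $\tilde X=X$ with probability $1-\zeta$, and let $\tilde X$ be uniform on $\Omega_X$ otherwise. Call this channel $N$. Since $N$ is close to the identity, there is a channel $\tilde W$ with $\sum_{\tilde x}N(\tilde x|x)\tilde W(z|\tilde x)=W(z|x)$ and with all entries at least $w:=\frac12\min W(z|x)$. Draw $Z$ from $\tilde W(\cdot|\tilde X)$.

2. **The receiver.** The symbol $K$ is a letter of $\Omega_Z$ with a flag. With probability $t$ it is flagged *clean* and equals $Z$. Otherwise it is flagged *noisy*. In that case, given $(\tilde X,Z)=(\tilde x,v)$, it equals $z\ne v$ with probability $r\,\xi(\tilde x,v,z)$, and it equals $v$ with the remaining probability. Let $L=\tilde X$ if $K$ is clean, and let $L$ be blank otherwise. Put $\bar K=(K,L)$.

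3. **Separating $Z$ from the input.** Let $p(z|\tilde x,k)$ be the law of $Z$ given $(\tilde X,K)$. For noisy $k$ and $z\ne k$, it lies in $[r/b_0,\,b_0r]$ for some $b_0=O(1)$. We discard $Z$ and draw it again. Let $J=\tilde X$ with probability $\tau$, let $J$ be blank otherwise, and put $M=(K,J)$. If $K$ is clean, set $Z=K$. If $K=k$ is noisy, draw $Z$ from
$$p(z|k,\text{blank})=\frac r{2b_0},\qquad p(z|k,J=\tilde x)=\frac{p(z|\tilde x,k)-(1-\tau)\,r/(2b_0)}{\tau}\qquad(z\ne k),$$
with the remaining mass on $z=k$. For small $r$ these are strictly positive laws. The law of $(\tilde X,K,Z)$ is unchanged.

4. **The destination.** Draw $Y$ from a channel $W'(y|x,k)$. For clean $k$, let $W'(y|x,k)=W(y|x,Z=k)$. For noisy $k$, let $W'$ solve
$$\sum_kp(k|x,z,\text{noisy})\,W'(y|x,k)=W(y|x,z).$$
The matrix of this system is within $O(r)$ of the identity. So $W'$ is a channel, with entries bounded below in terms of $W$.

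The pair $(Y,Z)$ has law $W(\cdot,\cdot|X)$, and the flag is independent of $(X,Y,Z)$. By construction, we have the Markov chains
$$Z-M-(X,\tilde X,L,Y),\qquad Y-(X,K)-(\tilde X,J,L,Z),\qquad L-(X,K)-Z.\tag{4}$$
Every law of $X$, or of $(X,Z)$, is extended to these variables by this construction.

Now let $X^n$ have any law, and use the construction independently at each time. Let $V$ be a finite-valued, possibly randomized, function of $Z^n$. Put
$$F=(1+\mu)I(X^n;Y^n,V)-\mu I(Z^n;V|Y^n).$$
Let $\omega=(\omega_1,\dots,\omega_n)$ be i.i.d. uniform labels in $[0,1]$, independent of everything else. Define
$$U_i=(V,\bar K^{i-1},Y_{i+1}^n),\qquad A_i=\big(\omega,K_{\sim i},(J_j)_{\omega_j<\omega_i}\big),\qquad S_i=\big(A_i,(Z_j)_{\omega_j>\omega_i}\big).$$
Let $\theta_i$ be the conditional law of $X_i$ given $S_i$, and let $\kappa_i(v|z)=\Pr(V=v|Z_i=z,S_i)$. Finally, put
$$\begin{aligned}\Phi_i&=I(X_i;Y_i|U_i)-I(X_i;\bar K_i|U_i)+H(\tilde X_i|X_i,K_i,U_i)+\mu H(M_i|X_i,Y_i,U_i),\\
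\Psi_i&=I(\tilde X_i;V|K_i,S_i)-\mu I(Z_i;V|M_i,S_i),\\
\Delta_i&=I(\tilde X_i;S_i|A_i).\end{aligned}$$
Let $\ell(\theta)=H(\tilde X|X,K)+\mu H(M|X,Y)$ under the input law $\theta$. This is linear in $\theta$.

**Lemma 3.** *(a) We have*
$$F\le\mu I(X^n;Y^n)+I(X^n;\bar K^n)+\sum_{i=1}^n\big[\Phi_i+\Psi_i-\ell(P_{X_i})+\Delta_i\big].\tag{5}$$
*For $n=1$, equality holds and $\Delta_1=0$.*

*(b) Given $(X_i,Z_i)$, the other variables of time $i$ are independent of $U_i$. Given $S_i$, the variables of time $i$ and $V$ have the law of one channel use with input law $\theta_i$ and test channel $\kappa_i$. Moreover, $U_i-(X_i,S_i,V)-Z_i$ is a Markov chain.*

*Proof.* See Appendix A. ∎

## V. Bounding the Terms

Fix a stationary pair $(P,T)$ for $\mu$, with extended joint law $Q$. Under $Q$, conditioning on $v$ means $V=v$. Laws conditioned on $X=x$ are defined by the channel, even if $P(x)=0$. All limits as $\mu\to0$ are uniform over stationary pairs.

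For a law $\pi$ of $(X,Z)$, define
$$\varphi(\pi)=I(X;Y)-I(X;\bar K)+H(\tilde X|X,K)+\mu H(M|X,Y).$$
By Lemma 3(b), $\Phi_i$ is the mean of $\varphi$ at the conditional law of $(X_i,Z_i)$ given $U_i$. The tangent plane of $\varphi$ at $Q_{XZ|v}$ is
$$\Gamma_v(x,z)=E\left[\log\frac{Q(Y|x,v)}{Q(Y|v)}-\log\frac{Q(\bar K|x,v)}{Q(\bar K|v)}-\log Q(\tilde X|x,K,v)-\mu\log Q(M|x,Y,v)\,\middle|\,X=x,Z=z\right].$$
Indeed, writing each term of $\varphi$ relative to $Q$ gives the identity
$$\begin{aligned}\varphi(\pi)-\langle\pi,\Gamma_v\rangle={}&-D(\pi_Y\|Q_{Y|v})+D(\pi_{\bar K}\|Q_{\bar K|v})-D(\pi_{\bar K|XY}\|Q_{\bar K|XY,v})\\&-D(\pi_{\tilde X|XK}\|Q_{\tilde X|XK,v})-\mu D(\pi_{M|XY}\|Q_{M|XY,v}).\end{aligned}\tag{6}$$
Here the third term is $D(\pi_{Y|X}\|Q_{Y|X,v})-D(\pi_{\bar K|X}\|Q_{\bar K|X,v})$, rewritten using the second chain in (4).

We regard $\Gamma_v(x,z)$ as the reward for guessing $v$ when the relay saw $z$. The next lemma says that $\varphi$ is at most the best reward, and that a wrong guess is penalized for every $x$. We also allow the guess $*$, which abstains.

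**Lemma 4.** *There is $c=c(W,\zeta,t)>0$ such that the following hold with $\Gamma_*(x,z):=\Gamma_z(x,z)-c$.*

*(a) As $\mu\to0$, each $\Gamma_a$ converges to a finite limit $\Gamma^0_a$. For all $x$, $z$ and $a\in\Omega_Z\cup\{*\}$ with $a\ne z$,*
$$\Gamma^0_z(x,z)-\Gamma^0_a(x,z)\ge c.$$

*(b) For small $\mu$ and every $\pi$,*
$$\varphi(\pi)\le\max_{a\in\Omega_Z\cup\{*\}}\langle\pi,\Gamma_a\rangle.$$

*Proof.* See Appendix B. The weights (3) are chosen so that the dependence on $x$ cancels in (a). ∎

Next we allow the guess to depend on $X$ as well. For one channel use with input law $\theta$ and any test channel $\kappa$, put
$$G(\theta,\kappa)=E\Big[\max_aE[\Gamma_a(X,Z)|X,V]\Big]+I(\tilde X;V|K)-\mu I(Z;V|M).$$
With input law $\theta$ and the test channel $T$, put
$$G^*(\theta)=E[\Gamma_V(X,Z)]+I(\tilde X;V|K)-\mu I(Z;V|M).$$
The first and third terms of $G^*$ are linear in $\theta$, and the second is concave. So $G^*$ is concave.

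**Lemma 5.** *There is $\varepsilon_\mu$, tending to zero as $\mu\to0$, such that for all $\theta$ and $\kappa$,*
$$G(\theta,\kappa)\le G^*(\theta)+\varepsilon_\mu\|\theta-P\|^2.$$

*Proof.* See Appendix C. ∎

The remaining errors are controlled by $D_n:=D(P_{\bar K^n}\|Q_{\bar K}^{\otimes n})$.

**Lemma 6.** *For every $n$ and every law of $X^n$,*
$$\sum_i\Delta_i\le\frac{O(r)}{t\tau}\,D_n,\qquad\sum_iE\|\theta_i-P\|^2\le\frac{O(1)}t\,D_n.$$

*Proof.* See Appendix D. ∎

## VI. The Capacity at High Link Rates

We first show that no block strategy improves on a stationary pair.

**Theorem 2.** *Let $W$ be regular. There is $\mu_0\in(0,\bar\mu]$ with the following property. Let $0<\mu\le\mu_0$, and let $(P,T)$ be stationary for $\mu$. Then for every $n$, every law of $X^n$ and every finite-valued $V$ with $V-Z^n-(X^n,Y^n)$,*
$$(1+\mu)I(X^n;Y^n,V)-\mu I(Z^n;V|Y^n)\le nF_\mu(P,T).$$

*Proof.* By Lemma 4(b), there is a guess $a(U_i)$ with $\Phi_i\le E[\Gamma_{a(U_i)}(X_i,Z_i)]$. By the last chain in Lemma 3(b), this is at most
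$$E\Big[\max_aE[\Gamma_a(X_i,Z_i)|X_i,S_i,V]\Big].$$
Lemma 3(b), Lemma 5 and the concavity of $G^*$ then give
$$\Phi_i+\Psi_i\le E\,G(\theta_i,\kappa_i)\le G^*(P_{X_i})+\varepsilon_\mu E\|\theta_i-P\|^2.$$

Define the concave function
$$\Lambda(\theta)=\mu E_\theta\log\frac{W(Y|X)}{Q(Y)}+E_\theta\log\frac{p(\bar K|X)}{Q(\bar K)}-\ell(\theta)+G^*(\theta).$$
We have
$$I(X^n;Y^n)\le\sum_iE\log\frac{W(Y_i|X_i)}{Q(Y_i)},\qquad I(X^n;\bar K^n)=\sum_iE\log\frac{p(\bar K_i|X_i)}{Q(\bar K_i)}-D_n.$$
So (5) and Lemma 6 yield
$$F\le\sum_i\Lambda(P_{X_i})-D_n\left(1-\frac{O(r)}{t\tau}-\frac{O(\varepsilon_\mu)}t\right)\le\sum_i\Lambda(P_{X_i}).\tag{7}$$
The last step holds because $r$ and $\mu$ are chosen after $t$ and $\tau$.

It remains to maximize $\Lambda$. Apply the equality case of (5) to the pair $(\theta,T)$, and then apply (6). The conditional divergences in (6) vanish, since the laws given $(X,V)$ do not depend on $\theta$. Thus $F_\mu(\theta,T)-\Lambda(\theta)$ is a combination of divergences from $Q_Y$, $Q_{\bar K}$, $Q_{Y|v}$ and $Q_{\bar K|v}$. These laws charge every possible symbol, so the difference is at most of order $\|\theta-P\|^2$ near $P$.

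Since $P$ maximizes $F_\mu(\cdot,T)$, all directional derivatives of $\Lambda$ at $P$ are nonpositive. By concavity, $\Lambda(\theta)\le\Lambda(P)=F_\mu(P,T)$ for every $\theta$. With (7), this proves the theorem. ∎

Combining Theorems 1 and 2 gives the main result.

**Theorem 3.** *Let $W$ be regular. There is $R_1<R^*$ such that*
$$C(R_0)=R_{\rm CF}(R_0)\qquad\text{for all }R_0>R_1.$$
*The capacity is attained by a test channel with $|\Omega_Z|$ outputs, without time sharing. For $R_1<R_0<R^*$, the capacity is strictly less than the cut-set bound, which equals $C_\infty$.*

*Proof.* For $R_0\ge R^*$, take $P_0$ and $V=Z$ in Theorem 1 and compare with (1).

Every stationary pair with $\mu>0$ has $I(X;Y,V)<C_\infty$. This is clear if $P\ne P_0$. If $P=P_0$, then $I(X;Z|Y,V)>0$ by (C3), because $T$ is strictly positive.

Now apply Theorem 2 with $\mu=\mu_0$, $n=1$, input $P_0$ and $V=Z$. It shows that every stationary pair for $\mu_0$ satisfies
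$$(1+\mu_0)C_\infty-\mu_0R^*\le(1+\mu_0)I(X;Y,V)-\mu_0I(Z;V|Y).$$
Hence $I(Z;V|Y)<R^*$ for these pairs. They form a compact set, so there is $R_1<R^*$ with $I(Z;V|Y)\le R_1$ for all of them. By (C1), $I(X;Z|Y)<R^*$ under $P_0$, and we take $R_1$ above this value too. The cut-set bound then equals $C_\infty$ for $R_0>R_1$.

Fix $R_0\in(R_1,R^*)$, and consider the map
$$(\mu,T)\longmapsto\big([\,\mu+I(Z;V|Y)-R_0\,]_0^{\mu_0},\ \hat T\big)$$
on $[0,\mu_0]\times\mathcal T$. The brackets denote truncation to $[0,\mu_0]$, and the input is $P_{\mu,T}$. By Brouwer's theorem the map has a fixed point.

A fixed point with $\mu=0$ would have $I(Z;V|Y)=R^*>R_0$. A fixed point with $\mu=\mu_0$ would have $I(Z;V|Y)\le R_1<R_0$. In either case the map would move $\mu$. So we obtain a stationary pair with $0<\mu<\mu_0$ and $I(Z;V|Y)=R_0$. Let $I^*<C_\infty$ be its value of $I(X;Y,V)$. By Theorem 1, $C(R_0)\ge R_{\rm CF}(R_0)\ge I^*$.

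For the converse, take codes of rate $R$ with vanishing error, and let $V$ be the relay's index. Then $I(Z^n;V|Y^n)\le nR_0$, and Fano's inequality gives $nR\le I(X^n;Y^n,V)+o(n)$. By Theorem 2,
$$(1+\mu)R-\mu R_0\le(1+\mu)I^*-\mu R_0.$$
Thus $R\le I^*$. ∎

**Example: the binary symmetric channel.** Let $H_2$ be the binary entropy, and let $p\star q=p(1-q)+q(1-p)$.

**Corollary 1.** *Let $X\to Y$ and $X\to Z$ be independent binary symmetric channels with crossover probabilities $p,q\in(0,\frac12)$. There is $R_1<H_2(p\star q)$ such that, for $R_1<R_0\le H_2(p\star q)$,*
$$C(R_0)=\log2-H_2(p)+R_0-\big[H_2(q\star d)-H_2(d)\big],\tag{8}$$
*where $d\in[0,\frac12)$ is the solution of $H_2(p\star q\star d)-H_2(d)=R_0$.*

*Proof.* The channel is regular, and $R^*=H_2(p\star q)$. If $T$ is binary symmetric, then $P_{\mu,T}$ is uniform and $\hat T$ is binary symmetric. So the fixed point in Theorem 3 can be taken to be binary symmetric, with some crossover probability $d$. For this pair,
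$$I(Z;V|Y)=H_2(p\star q\star d)-H_2(d),$$
which is strictly decreasing in $d$, and
$$I(X;Y,V)=\log2+H_2(p\star q\star d)-H_2(p)-H_2(q\star d).\qquad∎$$

The bracket in (8) is the exact gap between the capacity and $C_{XY}+R_0$, where $C_{XY}$ is the capacity of the direct link. This is the gap that [7] and [8] set out to bound from below.

**Remark 2.** The bound of [14, Proposition 1] is strictly larger than (8) for $R_1<R_0<R^*$. That bound maximizes $I(X;Y,V)-I(V;X|Z)$ over $p(x)p(v|x,z)$, subject to $I(V;Z)-I(V;Y)\le R_0$.

Take $X$ uniform, and let the probability of $V\ne Z$ depend on whether $Z=X$. Then $q'=\Pr(V\ne X)$ and $d'=\Pr(V\ne Z)$ can be varied independently near $(q\star d,d)$. Decrease $q'$, and adjust $d'$ to keep $H_2(p\star q')-H_2(d')=R_0$. Then $I(X;Y,V)$ increases at first order, while $I(V;X|Z)$ is of second order.

## VII. Concluding Remarks

For every regular channel, compress-forward is exactly optimal on an interval of link rates where the cut-set bound is loose. A compress-forward relay does not use the source's code book [21]. So on this interval, knowing the code book is of no value to the relay, even when the relay hears the source much better than the destination does.

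Three questions remain open here. The threshold $R_1$ comes from compactness arguments and has not been optimized, so the interval produced by the proof may be short. The capacity at lower link rates is not determined. Finally, positivity of $W$ is used throughout, so the erasure channel studied in [8] is not covered.

## Appendix A: Proof of Lemma 3

We omit the superscript $n$. We write $j\prec i$ for $\omega_j<\omega_i$.

**Part (a).** As in (2),
$$F=\mu I(X;Y)+I(X;Y,V)-\mu I(Z;V|X,Y).$$

*Step 1.* Replacing $Y_i$ by $\bar K_i$ one letter at a time gives
$$I(X;Y,V)-I(X;\bar K,V)=\sum_i\big[I(X;Y_i|U_i)-I(X;\bar K_i|U_i)\big].$$
Since $Y_i$ is drawn from $(X_i,K_i)$, we have $I(X_{\sim i};Y_i|X_i,U_i)\le I(X_{\sim i};\bar K_i|X_i,U_i)$. So the $i$-th term is at most $I(X_i;Y_i|U_i)-I(X_i;\bar K_i|U_i)$.

*Step 2.* By (4), $L-(X,K)-V$ is a Markov chain. So is $X-(\tilde X,K)-V$. Hence
$$I(X;\bar K,V)\le I(X;\bar K)+I(X;V|K)=I(X;\bar K)+I(\tilde X;V|K)-I(\tilde X;V|X,K).$$
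Given $(X,K)$, the letters $\tilde X_i$ are independent, and $Y$ is independent of $(\tilde X,V)$. Therefore
$$I(\tilde X;V|X,K)=\sum_iI(\tilde X_i;V,\tilde X^{i-1},X_{\sim i},K_{\sim i},Y|X_i,K_i)\ge\sum_iI(\tilde X_i;U_i|X_i,K_i).$$

*Step 3.* By (4), $I(\tilde X;V|K,J)=0$. So $I(\tilde X;V|K)=I(J;V|K)-I(J;V|\tilde X,K)$. Expand both terms in the order $\prec$. Since $J_i$ is drawn from $\tilde X_i$ alone,
$$I(\tilde X;V|K)\le\sum_i\big[I(J_i;V|K_i,A_i)-I(J_i;V|\tilde X_i,K_i,A_i)\big]\le\sum_iI(\tilde X_i;V|K_i,A_i).$$
Since $K_i-\tilde X_i-S_i$ is a Markov chain,
$$I(\tilde X_i;V|K_i,A_i)\le I(\tilde X_i;V|K_i,S_i)+I(\tilde X_i;S_i|K_i,A_i)\le I(\tilde X_i;V|K_i,S_i)+\Delta_i.$$

*Step 4.* By (4), $I(Z;V|X,Y)=I(M;V|X,Y)+I(Z;V|M)$. Given $(X,Y,M^{i-1})$, the block $L^{i-1}$ is independent of $(M_i,V)$. Thus
$$I(M;V|X,Y)=\sum_iI(M_i;V,X_{\sim i},Y_{\sim i},M^{i-1},L^{i-1}|X_i,Y_i)\ge\sum_iI(M_i;U_i|X_i,Y_i).$$
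Expanding in the reverse of the order $\prec$,
$$I(Z;V|M)=\sum_iI\big(Z_i;V\,\big|\,\omega,M,(Z_j)_{j\succ i}\big)=\sum_iI(Z_i;V|M_i,S_i).$$
The last equality holds because $(Z_i,V)$ is independent of $(J_j)_{j\succ i}$ given $(M_i,S_i)$.

Adding the four steps gives (5).

For $n=1$, the variables $A_1=S_1=\omega_1$ carry no information, and $U_1=V$. Also $I(X;V|K,L)=I(X;V|K)$, since both sides vanish when $K$ is clean and $L$ is constant otherwise. So every bound above is an equality.

**Part (b).** The first claim holds because the channel is memoryless and $V$ depends only on $Z^n$.

For each $j\ne i$, the variable $S_i$ contains either $Z_j$ or $M_j$. In the second case, $Z_j$ is drawn from $M_j$ with fresh randomness. So, given $(Z_i,S_i)$, the variable $V$ is independent of $(L_{\sim i},Y_{\sim i})$ and of the other variables of time $i$.

Moreover, given $X_i$, the variables of time $i$ are independent of $(S_i,L_{\sim i},Y_{\sim i})$. These two facts give the second claim. They also show that, given $S_i$, the law of $(X_i,L_{\sim i},Y_{\sim i},Z_i,V)$ factors as
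$$p(x_i,l_{\sim i},y_{\sim i})\,W(z_i|x_i)\,\kappa_i(v|z_i).$$
Since $U_i$ is a function of $(V,S_i,L_{\sim i},Y_{\sim i})$, the last chain follows. ∎

## Appendix B: Proof of Lemma 4

We first record two bounds that are uniform in $t,\tau,r,\mu$. From the construction,
$$Q(\bar k|x,y,v)=\frac{W'(y|x,k)\sum_{\tilde x,z}N(\tilde x|x)\,p(\bar k,z|\tilde x)\,T(v|z)}{\sum_zW(y,z|x)\,T(v|z)}.$$
Changing $(x,y)$ changes this by a factor $O(1/\zeta)$. The laws $Q(\bar k|x,v)$ and $Q(\bar k|v)$ are averages of these quantities. So
$$\left|\log\frac{Q(\bar k|x,y,v)}{Q(\bar k|v)}\right|=O_\zeta(1),\qquad\left|\log\frac{Q(\bar k|x,v)}{Q(\bar k|v)}\right|=O_\zeta(1).\tag{9}$$
Also, $p(k,z|\tilde x)$ changes by a factor $O(1)$ with $\tilde x$. So $Q(\tilde x|x,k,v)$ is within a factor $O(1)$ of $N(\tilde x|x)$. The third term of $\Gamma_v$ is therefore $O(\zeta\log(1/\zeta))$.

### A. The cost of a wrong guess

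Let $\mu\to0$, and use Lemma 1.

- In the first term of $\Gamma_v$, and in the other terms when $K$ is noisy, the conditional probabilities converge to those given $Z=v$ under $P_0$. These limits are positive.
- When $K$ is clean, the factor $T(v|z)$ cancels in the second and third terms, so these terms converge.
- The fourth term tends to $t\,g_0(z,v)$.

So the limits $\Gamma_v^0$ exist and are finite.

Given $(X,Z)=(x,z)$, the symbol $K$ is the noisy letter $z$ with probability $1-O(t+r)$. On this event, the limit of $Q(\bar K|x,v)/Q(\bar K|v)$ is $1+O(r)$ if $v=z$. If $v\ne z$, the limit is
$$\frac{\xi(x,v,z)}{\bar\xi(v,z)}+O(\zeta),\qquad\text{where }\ \bar\xi(v,z)=\sum_xP_0(x|Z=v)\,\xi(x,v,z).$$
By (3), the first terms of $\Gamma_z^0(x,z)$ and $\Gamma_v^0(x,z)$ differ by exactly $-\log\xi(x,v,z)$. Using (9) on the remaining events, we get, for $v\ne z$,
$$\Gamma_z^0(x,z)-\Gamma_v^0(x,z)=-\log\bar\xi(v,z)+O(\zeta\log(1/\zeta))+O_\zeta(t+r).\tag{10}$$

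By Jensen's inequality,
$$\xi(x,v,z)\le\sum_y\frac{P_0(y|z)\,W(y|x,v)}{P_0(y|v)}.$$
Averaging over $P_0(x|Z=v)$ gives $\bar\xi(v,z)\le1$.

Suppose equality holds. Then for each $x$ in the support of $P_0$, the ratio in (3) does not depend on $y$. This means that $P_0(x|y,v)=u(x)P_0(x|y,z)$ for some function $u$. Summing over $x$ gives
$$\sum_x(u(x)-1)\,P_0(x)\,W(y,z|x)=0\quad\text{for all }y.$$
By (C2), $u=1$ on the support of $P_0$, which contradicts (C3).

So $\bar\xi(v,z)<1$. For small $\zeta,t,r$, the right side of (10) is at least a positive constant depending only on $W$. This proves (a) for every sufficiently small $c$.

### B. Laws under which $Z$ is nearly constant

Fix $v$. Let $\rho$ be the law with $(X,Y)$-marginal $\pi_{XY}$ and conditional law $Q(\cdot|x,y,v)$ for the other variables. Put
$$\alpha=\|\pi_{XYZ}-\rho_{XYZ}\|,\qquad\beta=\|\pi_{XY}-Q_{XY|v}\|,\qquad s=t+r+e^{-c_1/\mu}.$$
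We bound the terms of (6).

*The first term.* For a signed measure $\sigma(x,z)$, put $\sigma(x,y,z)=\sigma(x,z)W(y|x,z)$. Consider the linear map
$$\sigma\longmapsto\big(\sigma_Y,\ \sigma(x,y,z)-\sigma(x,y)\,Q(z|x,y,v)\big).$$
As $\mu\to0$, $Q(z|x,y,v)\to\mathbf 1\{z=v\}$. The limiting map is injective: its second component forces $\sigma$ to be supported on $z=v$, and then $\sigma_Y=0$ forces $\sigma=0$ by (C2).

So for small $\mu$ the map has a left inverse of norm $O(1)$. Applying this to $\pi-Q_{XZ|v}$ gives $\beta=O(\|\pi_Y-Q_{Y|v}\|+\alpha)$. By Pinsker's inequality, there is $c_2=c_2(W)>0$ with
$$D(\pi_Y\|Q_{Y|v})\ge c_2\beta^2-\alpha^2.\tag{11}$$

*The second and third terms.* Let $\epsilon(\bar k)=\rho(\bar k)/Q(\bar k|v)-1$. By (9), $|\epsilon|=O_\zeta(\beta)$.

The noisy letter $v$ has probability $1-O(s)$ under $Q(\cdot|x,y,v)$, for every $(x,y)$. So $|\epsilon|=O(s\beta)$ at this letter, and the other symbols have total probability $O(s)$. Hence
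$$E_\rho\,\epsilon=\sum_{\bar k}Q(\bar k|v)\,\epsilon(\bar k)^2=O_\zeta(s\beta^2).$$

By data processing, $D(\pi_{\bar K|XY}\|Q_{\bar K|XY,v})\ge D(\pi_{\bar K}\|\rho_{\bar K})$ and $\|\pi_{\bar K}-\rho_{\bar K}\|\le\alpha$. So the two terms sum to at most
$$E_\pi\log(1+\epsilon)\le E_\pi\,\epsilon\le O_\zeta(s\beta^2+\alpha\beta).\tag{12}$$

*The last two terms.* The fourth term is nonpositive. With probability $t$, independently of $(X,Y,Z)$, the variable $M$ reveals $Z$. So the fifth term is at most $-t\mu D(\pi_{XYZ}\|\rho_{XYZ})$.

When $s$ is small in terms of $\zeta$, (11) and (12) now give
$$\varphi(\pi)-\langle\pi,\Gamma_v\rangle\le O_\zeta(\alpha^2)-t\mu\sum_{x,y,z}\mathrm{kl}\big(\pi(x,y,z),\rho(x,y,z)\big).$$
Since $\pi_{XY}=\rho_{XY}$, we have
$$\alpha^2=O\Big(\sum_{x,y}\sum_{z\ne v}\big(\pi(x,y,z)-\rho(x,y,z)\big)^2\Big).$$
For $z\ne v$ and small $\mu$, we also have $\rho(x,y,z)\le e^{-c_1/(2\mu)}$. By Lemma 2, there is $a_0=a_0(W,\zeta,t)>0$ such that, for small $\mu$,
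$$\varphi(\pi)\le\langle\pi,\Gamma_v\rangle\qquad\text{whenever }\pi(Z\ne v)\le a_0.$$

### C. The remaining laws

Suppose $\pi(Z\ne v)\ge a_0$ for every $v$. Let $\mu\to0$ and then $r\to0$. Uniformly in $\pi$,
$$\varphi(\pi)\to I(X;Y)-I(X;Z)-tI(X;\tilde X|Z)+H(\tilde X|X,Z),$$
and
$$\Gamma_z(x,z)\to E\left[\log\frac{W(Y|x,z)}{P_0(Y|z)}-t\log\frac{p(\tilde X|x,z)}{P_0(\tilde X|z)}-\log p(\tilde X|x,z)\,\middle|\,x,z\right].$$
Since $I(X;Y)-I(X;Z)=I(X;Y|Z)-I(X;Z|Y)$, the difference $\varphi(\pi)-E_\pi\Gamma_Z(X,Z)$ tends uniformly to
$$-D(\pi_{Y|Z}\|P_{0,Y|Z})+tD(\pi_{\tilde X|Z}\|P_{0,\tilde X|Z})-I_\pi(X;Z|Y).\tag{13}$$

Let $m(\pi)=\sum_z\pi(z)\|\pi_{X|z}-P_{0,X|z}\|^2$. By (C2) and Pinsker's inequality, the first divergence is at least $c_3\,m(\pi)$, with $c_3=c_3(W)>0$. The second divergence is $O_\zeta(m(\pi))$, because $P_0(\tilde x|z)$ is bounded below in terms of $\zeta$. So for small $t$, (13) is at most
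$$-\tfrac12c_3\,m(\pi)-I_\pi(X;Z|Y).$$
This function is continuous in $\pi$. If it vanishes, then $\pi_{X|z}=P_{0,X|z}$ for every $z$ charged by $\pi$, and $I_\pi(X;Z|Y)=0$. By (C3), $\pi$ then charges only one value of $Z$.

By compactness, (13) is at most $-2c$ on the set under consideration, for some $c=c(W,\zeta,t)>0$. We take $c$ small enough for part (a) as well. For small $r$ and $\mu$, we get $\varphi(\pi)\le\langle\pi,\Gamma_*\rangle$ on this set. This proves (b). ∎

## Appendix C: Proof of Lemma 5

In this appendix $\zeta,t,\tau,r$ are fixed. Constants may depend on them, but not on $\mu$ or $\theta$.

For a vector $u\ge0$ on $\Omega_Z$, let $u(\tilde X,K)$, $u(K)$ and $u(M)$ denote the conditional expectations of $u(Z)$ under the input law $\theta$. Put
$$f_1(u)=E\left[u(\tilde X,K)\log\frac{u(\tilde X,K)}{u(K)}\right],\qquad f_2(u)=E\big[u(Z)\log u(Z)-u(M)\log u(M)\big].$$
Both are homogeneous of degree one, and $f_1$ is convex. With $\kappa_v=\kappa(v|\cdot)$,
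$$I(\tilde X;V|K)=\sum_vf_1(\kappa_v),\qquad I(Z;V|M)=\sum_vf_2(\kappa_v).$$

Clean symbols contribute nothing to $f_1$ or $f_2$. Given a noisy symbol, all the conditional laws of $Z$ are strictly positive. So $f_1$ is smooth in $(u,\theta)$ for $u\neq0$, up to the boundary. Likewise,
$$f_2(u)=(1-t)\sum_z\theta_Z(z)\,u(z)\log u(z)-f_3(u),\tag{14}$$
where $\theta_Z$ is the law of $Z$ and $f_3$ is smooth in the same sense.

Define
$$\psi_a(u)=\sum_x\theta(x)\sum_zW(z|x)\,u(z)\,\Gamma_a(x,z)+f_1(u)-\mu f_2(u).$$
Let $\psi(u)$ be the same expression with $\max_a$ taken inside the sum over $x$. With $T_v=T(v|\cdot)$,
$$G(\theta,\kappa)=\sum_v\psi(\kappa_v),\qquad G^*(\theta)=\sum_v\psi_v(T_v).$$
Let $\lambda$ be the vector with $\langle\lambda,T_v\rangle=\psi_v(T_v)$ for all $v$. It exists because $T$ is invertible, and it satisfies $\sum_z\lambda(z)=G^*(\theta)$. It suffices to prove that
$$\psi(u)\le\langle\lambda,u\rangle+o(1)\,\|\theta-P\|^2\,\|u\|\tag{15}$$
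as $\mu\to0$, uniformly in $u$ and $\theta$. Summing (15) over $u=\kappa_v$ then gives the lemma.

*A crude bound.* Normalize $\|u\|=1$. As $\mu\to0$, uniformly in $\theta$,
$$\lambda(z)\to\sum_x\theta(x)\,W(z|x)\,\Gamma_z^0(x,z)+f_1(\mathbf 1_z).$$
By convexity, $f_1(u)\le\sum_zu(z)f_1(\mathbf 1_z)$. So Lemma 4(a) gives
$$\psi(u)-\langle\lambda,u\rangle\le-c\,w\,\big(1-\max_zu(z)\big)+o(1).$$
For any fixed $\eta>0$, this proves (15) when $\|\theta-P\|\ge\eta$, and also when $\max_zu(z)\le1-\eta$.

*The remaining case.* Suppose $\|\theta-P\|<\eta$ and $u(v)>1-\eta$, where $\eta$ is a small constant. By Lemma 4(a), the best guess is $v$ for every $x$, so $\psi(u)=\psi_v(u)$. Rescale $u$ so that $u(v)=T_v(v)$. The scale factor lies between $\frac12$ and $2$.

Expand $\psi_v$ at $T_v$, using (14) and Euler's identity $\psi_v(T_v)=\langle\nabla\psi_v(T_v),T_v\rangle$. For some constants $B,b>0$,
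$$\psi_v(u)\le\langle\nabla\psi_v(T_v),u\rangle+\sum_{z\ne v}\Big[B\big(u(z)-T_v(z)\big)^2-2b\mu\,\mathrm{kl}\big(u(z),T_v(z)\big)\Big].$$
By Lemma 2, half of the last term absorbs the quadratic term when $\eta$ and $\mu$ are small. The vector $\epsilon=\nabla\psi_v(T_v)-\lambda$ is orthogonal to $T_v$. Therefore
$$\psi(u)-\langle\lambda,u\rangle\le\sum_{z\ne v}\Big[\epsilon(z)\big(u(z)-T_v(z)\big)-b\mu\,\mathrm{kl}\big(u(z),T_v(z)\big)\Big].\tag{16}$$

We claim that $\|\epsilon\|\le B'\|\theta-P\|$ for a constant $B'$. First let $\theta=P$. By the equality case of (5) and by (6), the derivative of $F_\mu(P,\cdot)$ at $T$ in a direction $(\dot T_v)_v$ is
$$\sum_v\langle\nabla\psi_v(T_v),\dot T_v\rangle.$$
By Lemma 1 this vanishes whenever $\sum_v\dot T_v=0$. So $\nabla\psi_v(T_v)$ does not depend on $v$. By Euler's identity it equals $\lambda$, and thus $\epsilon=0$.

Moreover, $\epsilon$ is Lipschitz in $\theta$, uniformly in $\mu$. This is because $\Gamma_v$, $\mu\log T$ and $T^{-1}$ are bounded, and $f_1$ and $f_3$ are smooth. The claim follows.

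Maximizing over $u(z)$, the $z$-th term of (16) is at most
$$b\mu\,T_v(z)\left(e^{\epsilon(z)/(b\mu)}-1-\frac{\epsilon(z)}{b\mu}\right)\le\frac{\epsilon(z)^2}{b\mu}\exp\left(\frac{B'\eta}{b\mu}-\frac{c_1}\mu\right).$$
Take $\eta\le bc_1/(2B')$. The right side is then $o(1)\,\|\theta-P\|^2$, which proves (15). ∎

## Appendix D: Proof of Lemma 6

For a channel $\mathsf O$ with input $\tilde X$, applied independently at each time and with outputs $O_j$, define
$$\mathcal D(\mathsf O)=\sum_iE\,D\big(P_{\tilde X_i|O_{\sim i}}\,\big\|\,Q_{\tilde X}\big).$$
This is nonnegative, and it does not increase when $\mathsf O$ is degraded. Let $\mathsf E_u$ be the channel that outputs $K$ and, independently with probability $u$, also $\tilde X$. Then $\mathcal D(\mathsf E_u)$ is nondecreasing in $u$.

*Step 1: the errors are increments.* Given $(\tilde X,K)$, the letter $Z$ differs from $K$ with probability at most $r':=|\Omega_Z|\,b_0r$. So $(K,Z)$ is a degraded version of $\mathsf E_{r'}$. We take $r$ so small that $r'\le\tau$.

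Condition on $\omega_i=s$. Then $A_i$ observes the other letters through a channel equivalent to $\mathsf E_{s\tau}$. The variable $S_i$ observes them through a degraded version of $\mathsf E_{s\tau+r'}$. Hence
$$\sum_i\Delta_i\le\int_0^1\big[\mathcal D(\mathsf E_{s\tau+r'})-\mathcal D(\mathsf E_{s\tau})\big]\,ds\le\frac{r'}\tau\,\mathcal D(\mathsf E_{2\tau}).\tag{17}$$
The law of $\tilde X_i$ given $S_i$ is $\theta_iN$, and $\|\theta_iN-PN\|=(1-\zeta)\|\theta_i-P\|$. For $\zeta\le\frac12$, Pinsker's inequality gives
$$\sum_iE\|\theta_i-P\|^2\le8\,\mathcal D(\mathsf E_{2\tau}).\tag{18}$$

*Step 2: a lower bound on $D_n$.* Let $\mathsf B_s$ be the channel that outputs $K$ and, independently with probability $s$, also $L$. Denote its outputs by $B^s_j$. Apply the chain rule to $L^n$ given $K^n$, in the order of the labels. Only clean letters contribute, so
$$D_n\ge t\int_0^1\sum_iE\,D\big(P_{\tilde X_i|Z_i,B^s_{\sim i}}\,\big\|\,Q_{\tilde X|Z}(\cdot|Z_i)\big)\,ds.$$

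If $\tilde X$ has law $\nu$, the mean divergence of its posterior given $Z$ from $Q_{\tilde X|Z}$ equals
$$D(\nu\|Q_{\tilde X})-D(\nu\tilde W\|Q_Z).$$
All entries of $\tilde W$ are at least $w$, so $\tilde W$ is a degraded version of an erasure channel with erasure probability $w$. The difference is therefore at least $w\,D(\nu\|Q_{\tilde X})$. Thus
$$D_n\ge tw\int_0^1\mathcal D(\mathsf B_s)\,ds\ge\frac{tw}2\,\mathcal D(\mathsf B_{1/2}).\tag{19}$$

*Step 3: $\mathsf E_{2\tau}$ is a degraded version of $\mathsf B_{1/2}$ when $\tau\le tw/16$.* Up to equivalence, each channel has three kinds of output, with the following probabilities.

| | noisy $K$ | clean $K$ alone | $\tilde X$ |
|---|---|---|---|
| $\mathsf B_{1/2}$ | $1-t$ | $t/2$ | $t/2$ |
| $\mathsf E_{2\tau}$ | $(1-t)(1-2\tau)$ | $t(1-2\tau)$ | $2\tau$ |

Process the output of $\mathsf B_{1/2}$ as follows.

- Replace a noisy $K$, with probability $2\tau$, by a uniformly random clean letter.
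- Keep a clean $K$.
- Keep $\tilde X=\tilde x$ with probability $4\tau/t$. Otherwise replace it by a clean letter drawn from the law $q(\cdot|\tilde x)$ defined by
$$\Big(\frac t2-2\tau\Big)\,q(z|\tilde x)=\Big(\frac t2-2\tau t\Big)\tilde W(z|\tilde x)-\frac{2\tau(1-t)}{|\Omega_Z|}.$$

The right side is nonnegative and sums to $t/2-2\tau$, so $q$ is a channel. The clean letter $z$ now has total probability $t(1-2\tau)\tilde W(z|\tilde x)$. So the result is $\mathsf E_{2\tau}$.

By (19), $\mathcal D(\mathsf E_{2\tau})\le 2D_n/(tw)$. Together with (17) and (18), this proves the lemma. ∎

## References

[1] E. C. van der Meulen, "Three-terminal communication channels," *Adv. Appl. Probab.*, vol. 3, pp. 120–154, 1971.

[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 5, pp. 572–584, 1979.

[3] T. M. Cover, "The capacity of the relay channel," in *Open Problems in Communication and Computation*, Springer, 1987.

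[4] Y.-H. Kim, "Coding techniques for primitive relay channels," in *Proc. Allerton Conf.*, pp. 129–135, 2007.

[5] Y.-H. Kim, "Capacity of a class of deterministic relay channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 3, pp. 1328–1329, 2008.

[6] M. Aleksic, P. Razaghi, and W. Yu, "Capacity of a class of modulo-sum relay channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 3, pp. 921–930, 2009.

[7] Z. Zhang, "Partial converse for a relay channel," *IEEE Trans. Inf. Theory*, vol. 34, no. 5, pp. 1106–1110, 1988.

[8] F. Xue, "An upper bound on relaying over capacity based on channel simulation," arXiv:1210.6740.

[9] X. Wu, A. Özgür, and L.-L. Xie, "Improving on the cut-set bound via geometric analysis of typical sets," arXiv:1602.08540.

[10] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[11] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," arXiv:1701.02043.

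[12] L. P. Barnes, X. Wu, and A. Özgür, "A solution to Cover's problem for the binary symmetric relay channel: Geometry of sets on the Hamming sphere," in *Proc. Allerton Conf.*, 2017.

[13] J. Liu, "Minoration via mixed volumes and Cover's problem for general channels," arXiv:2012.14521.

[14] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[15] J. Ponniah, "The capacity of the relay channel," arXiv:2609.15709.

[16] C. H. M. Shiu, "Counterexample to a proposed capacity characterization of the relay channel," arXiv:2609.18727.

[17] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, no. 2, 2022.

[18] A. Ashikhmin, G. Kramer, and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," *IEEE Trans. Inf. Theory*, vol. 50, no. 11, 2004.

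[19] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, no. 4, 2008.

[20] N. Tishby, F. C. Pereira, and W. Bialek, "The information bottleneck method," in *Proc. Allerton Conf.*, 1999.

[21] O. Simeone, E. Erkip, and S. Shamai, "On codebook information for interference relay channels with out-of-band relaying," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011.
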